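# The weighted path order modulo AC: an exact soundness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada, Kusakari and Sakabe proved that every well-founded, weakly monotone, weakly simple algebra induces a sound weighted path order (WPO). We extend this theorem to rewriting modulo associativity and commutativity (AC). The direct extension is false, and we determine exactly when it holds: one condition must hold for the ordered semigroup of each AC symbol separately. All algebra classes of the original paper satisfy it, including maxima and matrices. We also obtain ground-total orders, a decidable termination test containing both AC-KBO and AC-RPO, and an AC version of the generalized WPO of Saito and Hirokawa.

## 1. Previous results and what is new

The main theorem of [1] says that a well-founded, weakly monotone algebra, weakly simple with respect to a partial status, induces a reduction pair. For a total status it induces a simplification order.

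Sternagel, Thiemann and Yamada [2] formalized WPO and added multiset status. Saito and Hirokawa showed that WPOs are semantic path orders [3]. Their generalized WPO (GWPO) [4, 5] replaces the algebra and the precedence by reduction triples. It is the most general form of the theorem known to me. These soundness theorems concern plain rewriting.

Modulo AC there are separate constructions: Rubio's AC-RPO [6], AC-KBO [7], polynomial interpretations [8], and an AC semantic path order [9]. Hirokawa and Middeldorp [10] consider totally ordered algebras whose AC symbols are strictly monotone. I know of no AC version of the WPO theorem.

The obvious definition compares weights first and then applies the clauses of AC-RPO. It is not monotone. Interpret an AC symbol f by max, give constants a, b, u the weights 1, 0, 2, and take the precedence b > f > a. Then a exceeds b by weight, but f(b,u) exceeds f(a,u).

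This paper proves the following.

1. **An exact soundness theorem modulo AC** (Theorem 1). It allows partially ordered algebras, quasi-precedences and partial statuses. Without AC symbols it is the theorem of [1]. When its condition fails, no AC-compatible reduction order can extend the comparison of weights.
2. **Ground totality** (Theorem 2). For linear weights and precedences and a total status, the same condition yields an order that is total on ground AC classes.
3. **A decidable test on terms with variables** (Theorem 3). It contains AC-KBO and AC-RPO, for linear precedences and lexicographic status of the non-AC symbols. It allows max and sum to interpret AC symbols in one proof.
4. **An AC extension of the GWPO theorem** (Theorem 4).

Several ideas are borrowed. The fixed-point construction comes from Kamin and Lévy [12], and the abstract path recursion is in the style of [13]. Treating weights as part of a semantic precedence comes from [3]. Embedding steps and the comparison by large arguments, number of arguments and all arguments come from Rubio [6]. Our condition is a termination version of the formal integrality of ordered monoids studied by Evans et al. [11], who give ordered monoids that are not formally integral.

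## 2. Definitions and the main theorem

### Order pairs

An *order pair* (≥, >) consists of a quasi-order and a strict order such that > ⊆ ≥ and ≥∘>∘≥ ⊆ >. It is *well-founded* if > is. We write + for multiset sum and use three standard constructions.

- **Lexicographic combination of two pairs.** Here x > y iff x >₁ y, or x ≥₁ y and x >₂ y. The weak relation has ≥₂ in place of >₂.
- **Lexicographic extension to lists.** Every list is weakly above the empty list, and strictly above it if nonempty. Nonempty lists are compared by the lexicographic combination of heads and tails.
- **Multiset extension.** M is weakly above N if M = M₁+M₂ and N = N₁+N₂, some bijection M₁ → N₁ is weakly decreasing, and each element of N₂ is strictly below an element of M₂. The comparison is strict if M₂ can be chosen nonempty.

These constructions give order pairs and are monotone in their input relations. They preserve well-foundedness, for lists of bounded length in the second case. See [5, 7, 14].

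### Standing assumptions

Let F be a finite signature containing a constant. Some binary symbols are declared AC, and ≡ denotes AC-equivalence.

A *partial status* σ gives each symbol a list of distinct argument positions. It is *total* if no position is omitted. An AC symbol has status [1,2] or [ ]. Let **C** be the set of AC symbols with status [1,2]. All other symbols are *ordinary*. For t = g(t₁,…,tₙ) with g ordinary, args(t) is the list of the tᵢ with i ∈ σ(g), in that order.

The *precedence* is a quasi-order ≥_F on F, with strict part >_F and equivalence ∼_F. Each symbol of C is equivalent only to itself.

The algebra A carries an order pair (≥, >). We write [t] for the value, or *weight*, of a ground term, and A₀ for the set of all these values. We assume:

- > is well-founded on A₀;
- each g_A is weakly monotone;
- A is weakly simple: g_A(a₁,…,aₙ) ≥ aᵢ for i ∈ σ(g);
- the interpretation of each AC symbol is associative and commutative.

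For terms, s ≥_A t and s >_A t mean that the inequality holds under every assignment.

An *AC reduction pair* consists of a quasi-order ≿ containing ≡ and closed under contexts, and a well-founded order ≻ with ≿∘≻∘≿ ⊆ ≻. Both must be closed under substitutions.

### The order

**Definition.** *WPO modulo AC* is the least pair (≿_W, ≻_W) of relations on terms satisfying the following rules.

- **(W0)** ≿ is transitive and contains ≡ and ≻, and ≿∘≻∘≿ ⊆ ≻.
- **(W1)** If s >_A t, then s ≻ t.
- **(W2)** g(t₁,…,tₙ) ≻ tᵢ for i ∈ σ(g).
- **(W3)** Let s = f(s₁,…,sₙ) ≥_A t = g(t₁,…,tₘ), with s ≻ tⱼ for all j ∈ σ(g). If f >_F g, then s ≻ t.
- **(W4)** Under the premises in the first sentence of (W3), let f ∼_F g be ordinary. If args(s) ≿^lex args(t), then s ≿ t. If args(s) ≻^lex args(t), then s ≻ t.
- **(W5)** If s ≿ t, then g(…,s,…) ≿ g(…,t,…). The same holds for ≻ at positions in σ(g).

A substitution instance of a derivation is a derivation, so both relations are closed under substitutions. Without AC symbols this is the WPO of [1]: its clauses follow from these rules, and it satisfies them.

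For f ∈ C and a nonempty finite multiset M over A₀, let [M]_f be its product under f_A. In particular, [{a}]_f = a.

**Definition.** Put M+U ⇒_f N+U whenever M and N are nonempty and [M]_f > [N]_f. The multiset U may be empty. The symbol f is *integral* if ⇒_f terminates.

This condition depends only on the ordered semigroup (A₀, f_A, >).

**Theorem 1.** The following are equivalent.

(a) Every f ∈ C is integral.

(b) (≿_W, ≻_W) is an AC reduction pair.

(c) On ground terms, >_A is contained in some AC-compatible well-founded order that is closed under all contexts f(□,u) with f ∈ C.

If these conditions hold and σ is total, then ≻_W is an AC-compatible simplification order.

The implication (b)⇒(c) and the last sentence follow from the rules. For (c)⇒(a), choose for every a ∈ A₀ a ground term of weight a. Map a multiset to the f-product of the chosen terms. Each ⇒_f step becomes a strict decrease in the order given by (c). Sections 4 and 5 prove (a)⇒(b).

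## 3. The integrality condition

### It can fail

Take constants a, b, c, d and one AC symbol, written as juxtaposition. Let A be the free commutative semigroup on these letters, except that for each n ≥ 3 all products of length n are identified with one element **n**. Order it by

a < b < c < d < aa < ab < ac < bb < bc < ad < bd < cc < cd < dd < **3** < **4** < ⋯.

This is a well-order, and every product is strictly above its factors. For weak monotonicity, only products of two letters need checking:

aa < ab < ac < ad, ab < bb < bc < bd, ac < bc < cc < cd, ad < bd < cd < dd.

The rules bb → ac, cc → bd and ad → bc all strictly decrease weight. Yet modulo AC,

bbc → acc → abd → bbc.

So the WPO theorem and Zantema's criterion for weakly monotone algebras [15] both fail modulo AC without a further hypothesis, even for strictly simple algebras of order type ω.

### When it holds

**Proposition.** Let f ∈ C.

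1. If f_A is strictly monotone, then f is integral.
2. If A is linearly ordered and f_A(x,y) = max(c,x,y), then f is integral.
3. Suppose ≥ is a well-quasi-order on A₀. Then f fails to be integral iff there are k ≥ 1 and nonempty multisets Mᵢ, Nᵢ with [Mᵢ]_f > [Nᵢ]_f for 1 ≤ i ≤ k and ΣMᵢ = ΣNᵢ.

*Proof.* (1) Each step strictly decreases the product of the whole multiset.

(2) Measure M by the multiset {max(c,a) : a ∈ M}, and then by M itself. This comparison is well-founded and is preserved by adding U. Let [M]_f > [N]_f. If [N]_f ≥ c, the maximum of the first multiset drops. Otherwise N = {b} with b < c. The first component then drops unless M = {a} with b < a ≤ c. In that case it is unchanged and the second drops.

(3) Such a family gives a cycle of ⇒_f. For the converse, say that N *dominates* M if some injection M → N sends every element to a weakly larger one. Common summands can be cancelled from a domination: to remove a common element u, replace y ↦ u and u ↦ x by y ↦ x.

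By Higman's lemma, some multiset in an infinite ⇒_f sequence dominates an earlier one. Summing the steps between them and cancelling gives a family with [Mᵢ]_f > [Nᵢ]_f in which ΣNᵢ dominates ΣMᵢ. Take such a family with k ≥ 1 least. The injection meets every Nᵢ, since otherwise the i-th pair could be dropped. Replace each Nᵢ by its preimage. By weak monotonicity and weak simplicity its product weakly decreases, and the two sums are now equal. ∎

If σ is total, the hypothesis of (3) holds by Kruskal's theorem.

Parts (1) and (2) cover every algebra class of [1]:

- A weakly simple polynomial with natural coefficients is strictly monotone.
- In a weakly simple matrix interpretation the top left entries are positive, so it is strictly monotone.
- If max(c, p+x, q+y) is AC, taking x large shows that p = q and 2p = p. Hence it equals max(c,x,y).

For these classes, therefore, **WPO is sound modulo AC whenever the AC symbols have AC interpretations.**

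## 4. A path order on ground terms

Let T be the set of ground terms modulo AC. Size, root, weight and args are well defined on T.

Fix f ∈ C. An *f-atom* is a term whose root is not f. It is *small* if its root is strictly below f, and *large* otherwise. Every term t is the f-product f(M) of a unique nonempty multiset M = ∇_f t of f-atoms, where f({u}) = u. Write M^L for the large part of M. When f is clear, we write t·u for f(t,u) and ∇ for ∇_f.

### Successors

Define t ▷ t′, read "t′ is a successor of t", by recursion on size.

- If the root of t is ordinary, its successors are the members of args(t).
- If the root is f ∈ C, a successor is obtained by deleting one f-atom, or by replacing one f-atom by one of its own successors.

Each term has finitely many successors. They are smaller in size, and t ▷ t′ implies t ≥_A t′. Directly from the definition:

> **(S)** The successors of t·u are the terms t′·u with t ▷ t′, the terms t·u′ with u ▷ u′, the term u if t is an f-atom, and the term t if u is an f-atom.

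Deleting atoms one at a time also gives t·u ▷⁺ t.

### The path construction

Call an order pair on T *weighted* if its strict relation contains >_A and its weak relation is contained in ≥_A.

Given a weighted pair Q = (⊒, ⊐), define Path(Q) = (≿, ≻) by recursion on |s|+|t|. We put s ≿ t if

- **(i)** s′ ≿ t for some successor s′ of s, or
- **(ii)** s ⊒ t, and s ≻ t′ for every successor t′ of t.

We put s ≻ t if (i) holds, or if (ii) holds with s ⊐ t.

**Lemma 1.** Path(Q) is a weighted order pair with ▷ ⊆ ≻. It is monotone in Q.

*Proof.* Clearly ≻ ⊆ ≿. By induction on s, each successor satisfies s′ ≿ s′. Hence s ≻ s′ by (i), and s ≿ s by (ii).

Next let s ≿ t ≿ u. We show by induction on |s|+|t|+|u| that s ≿ u, strictly if either step is strict.

- If the first step uses (i), then s′ ≿ u by induction, so s ≻ u.
- If the first uses (ii) and the second uses (i), then s ≻ t′ ≿ u, so s ≻ u by induction.
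- If both use (ii), then s ⊒ u, strictly if either step is strict. For each successor u′ we have s ≿ t ≻ u′, so s ≻ u′ by induction. Thus (ii) applies.

Suppose s is a smallest term with s ≻ s. Clause (ii) cannot apply. So s′ ≿ s ≻ s′ for a successor s′, which gives s′ ≻ s′, a contradiction.

The inclusions >_A ⊆ ≻ and ≿ ⊆ ≥_A follow by induction from ▷ ⊆ ≥_A. Monotonicity holds because Q occurs only positively in the definition. ∎

### Lifts

Let P = (≿, ≻) be weighted and let f ∈ C. A *lift* of f for P is an order pair (≥_f, >_f) on nonempty finite multisets of f-atoms. Both relations must be preserved by adding the same multiset to both sides. In addition, for atoms u and v:

- **(L1)** If f(M) >_A f(N), then M >_f N.
- **(L2)** If v is small and f(M) ≥_A v, then M ≥_f {v}.
- **(L3)** If u is large, u ≥_A f(N), and u ≻ v for all v ∈ N, then {u} ≥_f N.
- **(L4)** If u is large and u ≿ v, then {u} ≥_f {v}.

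Let (⊒_f, ⊐_f) be the lexicographic combination of four comparisons:

1. the lift;
2. the multiset extension of P on the large parts;
3. cardinality;
4. the multiset extension of P on the whole multisets.

It too is preserved by adding a common multiset.

Given P and a lift for each f ∈ C, let Head(P) = (⊒, ⊐) compare terms lexicographically by weight, then by the precedence of their roots, and then as follows. For equivalent ordinary roots, it compares args by the lexicographic extension of P. For a common root f ∈ C, it compares the multisets ∇_f by (⊒_f, ⊐_f). Head(P) is a weighted order pair.

We call P, together with its lifts, a *solution* if P = Path(Head(P)).

**Lemma 2.** In a solution, suppose s ≿ t holds by clause (ii). Then ∇_f s ⊒_f ∇_f t for every f ∈ C. The comparison is strict if s ⊐ t.

*Proof.* If s >_A t, use (L1). Otherwise s ≥_A t and root(s) ≥_F root(t). There are four cases.

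*Both roots are f.* The claim is the definition of Head.

*Only s has root f.* Then t is a small atom. The lift decreases weakly by (L2). The large part decreases weakly, since it is empty on the right. Cardinality decreases strictly.

*Only t has root f.* Then s is a large atom. Each atom v of t satisfies t ▷⁺ v, so s ≻ v. The lift decreases weakly by (L3), and the large part decreases strictly.

*Neither root is f.* If t is small, use (L2). If t is large, then so is s, and we use (L4). In both cases the lift and the large part decrease weakly, and the cardinalities agree. The last comparison is s ≿ t, which is strict if s ⊐ t. ∎

**Lemma 3.** Every solution satisfies (W0)–(W5) on ground terms.

*Proof.* Lemma 1 gives (W0)–(W2). Clause (ii) gives (W4), and also (W3) when g is ordinary.

For (W3) with g ∈ C, it suffices to prove the following by induction on |t|: if s ≥_A t, root(s) >_F g, and s ≻ v for all v ∈ ∇_g t, then s ≻ t. This is trivial if t is a g-atom. Otherwise s ⊐ t. Every g-atom of a successor t′ is an atom of t or lies ▷⁺-below one. So t′ satisfies the hypotheses, and s ≻ t′ by induction. Clause (ii) applies.

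For (W5) with g ordinary, the weight decreases weakly. The argument lists decrease weakly, and strictly if a strict step occurs at a position in σ(g). Every successor on the right is weakly below a successor on the left. Clauses (i) and (ii) give the claim.

Finally let f ∈ C. We show by induction on |s|+|t|+|u| that s ≿ t implies s·u ≿ t·u, and likewise for ≻.

If the comparison uses (i), then s·u ▷ s′·u ≿ t·u by induction. Hence s·u ≻ t·u.

If it uses (ii), add ∇u to both sides in Lemma 2. Since s·u ≥_A t·u, we obtain s·u ⊒ t·u, strictly if s ⊐ t. It remains to check the successors of t·u listed in (S).

- For t′·u, apply the induction hypothesis to s ≻ t′.
- For t·u′, we have s·u ▷ s·u′ ≿ t·u′ by induction.
- For u and t, we have s·u ▷⁺ u and s·u ▷⁺ s ≿ t.

So s·u is strictly above every successor, and (ii) applies. ∎

## 5. Proof of Theorem 1

Assume that every f ∈ C is integral. We construct a well-founded solution.

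Fix a weighted P and f ∈ C. A *move of type j* replaces a submultiset by another as in the conclusion of (Lj), provided the premises of (Lj) hold. Put M ≥_f N if a finite, possibly empty, sequence of moves leads from M to N. Put M >_f N if some such sequence contains a move of type 1. We call this the *least lift*. Only the irreflexivity of >_f is in doubt. It will follow from the next lemma.

**Lemma 4.** Consider an infinite sequence of moves. If ≻ is well-founded on the set of large atoms occurring in it, then only finitely many moves have type 1.

*Proof.* Regard occurrences of atoms as tokens. Each move consumes some tokens and creates new ones. Call type 2 moves *merges*, and moves of types 3 and 4 *splits*. A token created by a merge is small, so it is never consumed by a split.

First remove every maximal infinite chain of type 4 moves in which each move consumes the token created by the previous one. Leave the first token of the chain in place forever. This affects no other move.

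Now the tree obtained from any token by following successive splits is finite. Otherwise König's lemma gives an infinite branch. Its tokens are large and weakly decreasing, and they decrease strictly at each type 3 move. By hypothesis, the branch would end in an infinite chain of type 4 moves, and these have been removed.

Assign to each token τ a nonempty finite multiset e(τ) over A₀:

- If τ is consumed by a split, e(τ) is the sum of e over the outputs of that split.
- If τ is created by a merge, e(τ) is the sum of e over the inputs of that merge.
- Otherwise e(τ) = {[τ]}.

The first two cases are disjoint. The first recursion never reaches a token created by a merge, and it ends because split trees are finite. The second never reaches a token consumed by a split, and it ends because it runs backwards in time.

In every move, the product of the inputs is ≥_A the product of the outputs. Induction along the two recursions, using weak monotonicity, therefore gives

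- [τ] ≥ [e(τ)]_f if τ is not created by a merge;
- [e(τ)]_f ≥ [τ] if τ is not consumed by a split.

Extend e additively to multisets of tokens. Merges and splits leave e of the current multiset unchanged. Consider a type 1 move with inputs M and outputs N. Its inputs are not consumed by splits, and its outputs are not created by merges. Hence

[e(M)]_f ≥ [f(M)] > [f(N)] ≥ [e(N)]_f.

So each type 1 move becomes a ⇒_f step. Since f is integral, there are only finitely many. ∎

If M >_f M, repeat the corresponding moves forever. Only finitely many atoms occur, so this contradicts Lemma 4. Thus the least lift is a lift.

**Lemma 5.** There is a solution whose lifts are the least lifts.

*Proof.* Start with the least weighted pair P₀ = (= ∪ >_A, >_A). Put Pₙ₊₁ = Path(Head(Pₙ)), using least lifts. All constructions are monotone, so the Pₙ form an increasing chain. Their union P is a weighted order pair. Each comparison in Path(Head(P)) uses only finitely many comparisons of P. Hence Path(Head(P)) = ⋃ₙ Pₙ₊₁ = P. ∎

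**Lemma 6.** This solution is well-founded.

*Proof.* Call a term *bad* if it starts an infinite ≻-chain, and *good* otherwise. A term weakly below a good term is good. Call a bad term s *critical* if all its successors are good and all terms t with s >_A t are good.

If a bad term exists, so does a critical one. Choose a bad term that is minimal for >_A, and pass to bad successors as long as possible.

Let s be critical, and let t be a bad term of least size with s ≻ t. The successors of t are smaller and below s, so they are good. Since s ≥_A t, the term t is critical. The comparison s ≻ t cannot use (i), so s ⊐ t.

We obtain an infinite ⊐-chain of critical terms. No step in it is a >_A step. After discarding a prefix, all roots are equivalent. If they are ordinary, we have an infinite lexicographic descent of bounded lists of good terms, which is impossible.

So all roots equal some f ∈ C. We get a chain M₀ ⊐_f M₁ ⊐_f ⋯ of multisets of good atoms, with f(M₀) critical. The last three components of ⊐_f are well-founded on such multisets. Therefore the lift decreases weakly at every step and strictly infinitely often. This gives a sequence of moves from M₀ with infinitely many moves of type 1.

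By induction along this sequence, every large atom in it is good:

- The atoms of M₀ are good.
- Moves weakly decrease the total weight. So an output v of a type 1 move satisfies f(M₀) >_A v, and is good.
- The output of a merge is small.
- The outputs of a split are weakly below its input, which is large and hence good.

This contradicts Lemma 4. ∎

To finish, extend the solution to arbitrary terms by requiring the comparison for all ground instances. By Lemma 3 this extension satisfies (W0)–(W5), so it contains (≿_W, ≻_W). Its strict relation is well-founded: substitute one constant for every variable and apply Lemma 6. Hence ≻_W is well-founded. The other properties of an AC reduction pair hold by definition. This proves (a)⇒(b). ∎

The two refinements in [1, §4.2] add only weak comparisons whose ground instances follow from (W0)–(W4). The same proof therefore covers them.

## 6. Ground totality

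In Sections 6 and 7, σ is total, and both the precedence and the order on A are linear orders.

**Theorem 2.** The relation ≻_W is contained in an AC-compatible simplification order ≻* that is total on T if and only if every AC symbol is integral. If each AC interpretation is strictly monotone or of the form max(c,x,y), then ≻* can be chosen decidable on ground terms, provided weights can be computed and compared.

*Proof.* Simplification orders on a finite signature are well-founded [17], so necessity follows from Theorem 1.

For sufficiency, suppose first that the atoms carry a linear order ≻ containing >_A. For each f ∈ C we give a lift consisting of a total quasi-order and its strict part. The comparison of M and N will depend only on the restriction of ≻ to their atoms. In this setting (L4) follows from (L3) and reflexivity. Use the first applicable construction below.

**Strictly monotone f_A.** Compare the weights [f(M)] and [f(N)]. All lift conditions are immediate.

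**The case f_A(x,y) = max(c,x,y).** Give an atom u the key ([u], 1, u) if u is large and [u] ≥ c. Otherwise give it the key (max(c,[u]), 0). Order keys lexicographically, using ≻ in the third place. Compare multisets of atoms first by their multisets of keys, and then by their multisets of weights. This is preserved by adding a common multiset.

Let N be the right-hand side of one of (L1)–(L3). If [f(N)] < c, then N is a singleton with the least possible key (c,0). The keys decrease weakly. They can tie only if the left side is also a singleton, and then the weights give the required comparison.

Now let [f(N)] ≥ c. In (L1), the largest first component of a key drops. In (L2), M contains a key at least that of v. A tie again requires M to be a singleton, and then the weights decide. In (L3), the key of u exceeds every key in N.

**Arbitrary integral f.** Let G be the free abelian group on A₀, and view multisets as elements of G. Consider the subsemigroup generated by the singletons and the differences M−N with [M]_f > [N]_f. It does not contain 0. Otherwise ΣNᵢ = ΣMᵢ+U for a nonempty family of such pairs, so ΣMᵢ ⇒_f⁺ ΣMᵢ+U, contradicting integrality.

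This subsemigroup thus defines a partial group order. Every partial group order on a torsion-free abelian group extends to a linear one [16, Ch. III]. Fix such an extension. Singletons are positive and are ordered as in the well-order A₀. By Higman's lemma, the multisets are well-ordered in G.

For a ∈ A₀, let E_a be the nonempty set of multisets with product a. Fix an ultrafilter 𝒰_a on E_a containing every set {x ∈ E_a : x ≥ y} with y ∈ E_a.

To compare two multisets of atoms, list their distinct large atoms as u₁ ≺ ⋯ ≺ u_k, with weights a₁,…,a_k. For xᵢ ∈ E_{aᵢ}, put ν(uᵢ) = xᵢ. For a small atom v of weight a, put ν(v) = min E_a. Extend ν additively. Then ν(M) always has product [f(M)]. Define M ≥_f N to mean:

> for 𝒰_{a₁}-almost all x₁, …, for 𝒰_{a_k}-almost all x_k, we have ν(M) ≥ ν(N) in G.

The iterated quantifier defines an ultrafilter on the tuples. Listing extra large atoms only inserts vacuous quantifiers. Thus any finitely many multisets can be compared using one ultrafilter. It follows that ≥_f is a total quasi-order, and that it and its strict part are preserved by adding a common multiset.

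Condition (L1) holds for every tuple, by the choice of the order on G. So in (L2) and (L3) we may assume equal weights. Then (L2) holds because ν(v) is a minimum. In (L3), u is the last listed atom u_k. The element ν(N) lies in E_{a_k} and does not depend on x_k. Hence x_k ≥ ν(N) for almost all x_k.

**The solution.** We construct linear orders ≻ₙ containing >_A on the terms of size at most n, starting with the empty order. Given ≻ₙ, the lifts above define Head on the terms of size at most n+1. It is linear, since a tie in all components forces the terms to be equal. Let ≻ₙ₊₁ be its path order, to which the proof of Lemma 1 applies.

Distinct s and t are comparable, by induction on |s|+|t|. Either (i) applies in one direction, or each term is strictly above all successors of the other, and Head decides. Since comparisons depend only on smaller terms, ≻ₙ₊₁ extends ≻ₙ.

The union is a linear solution. Define s ≻* t by requiring sθ ≻ tθ for all ground substitutions θ. By Lemma 3 this is an AC-compatible simplification order containing ≻_W. With the first two lifts, the construction is an effective recursion. ∎

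## 7. A decidable test on terms with variables

For terms with variables, ∇_f t may contain variables. Split a multiset M of atoms into its variables M^V and its nonvariable large and small parts M^L and M^S. For a term t with root f ∈ C, write t ⇝ t′ if t′ results from replacing one small atom g(u₁,…,uₙ) by some uᵢ.

Let ≻_syn be the least relation closed under (W1), (W3), the strict part of (W4), and the following rules. All rules are applied modulo AC, with ≿ read as ≻ ∪ ≡.

- **(W6)** If s′ ≿ t, where s′ is an argument of s or s ⇝ s′, then s ≻ t.
- **(W7)** If f ∈ C, s₁ ≻ t₁ and s₂ ≿ t₂, then f(s₁,s₂) ≻ f(t₁,t₂).
- **(W8)** Let s and t have root f ∈ C, with f_A strictly monotone. Put M = ∇s, N = ∇t and Y = N^V − M^V. Suppose s ≥_A t, and s ≻ t′ whenever t ⇝ t′. Then s ≻ t if one of the following holds:
  - (α) M^L ≻^mul N^L+Y;
  - (β) M^L ≡ N^L, Y = ∅ and |M| > |N|;
  - (γ) M^L ≡ N^L, Y = ∅, |M| = |N| and M^S ≻^mul N^S.

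Rule (W8) is Rubio's rule in the form given in [7], with a weight condition added.

**Theorem 3.** If all AC symbols are integral, then ≻_syn ⊆ ≻*. Hence a rewrite system contained in ≻_syn terminates modulo AC. The relation ≻_syn is decidable whenever ≥_A and >_A are. For a linear precedence and lexicographic status of the non-AC symbols, it contains AC-KBO when A is the corresponding sum algebra, and AC-RPO when A has one element.

*Proof.* Each recursive premise has smaller total size than its conclusion, and AC classes are finite. This gives decidability.

By Lemma 3, ≻* satisfies all the rules except possibly (W8). To check (W8), fix a ground substitution θ and work in the linear solution.

Let X = M^V ∩ N^V. Each of (α)–(γ) makes M−X nonempty. If N−X is empty, the subterm property finishes the proof, so assume it is not.

Form ground terms ŝ and t̂ from s and t by replacing the atoms in X by copies of one constant, and applying θ to all other atoms. Let D be the multiset of these copies. For t ⇝ t′, form t̂′ in the same way, replacing the same atoms X.

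A linear, strictly monotone order is cancellative. Hence sθ ≻ tθ is equivalent to ŝ ≻ t̂. For the same reason, the premises give ŝ ≻ t̂′ and ŝ ≥_A t̂.

Suppose t̂ ≿ ŝ. Choose v of least size with t̂ ▷* v ≿ ŝ. Clause (i) cannot give v ≿ ŝ, so **v ⊒ ŝ**. Since ŝ ≥_A v, the two weights are equal and root(v) ≥_F f.

View t̂ as a product with one factor for each member of N. By (S), v arises by dropping some factors and replacing each remaining factor r by some r̄ with r ▷* r̄.

Suppose r = g(u₁,…,uₙ)θ comes from N^S. Then either r̄ has root g, or uᵢθ ≿ r̄ for some i; for g ∈ C this again follows from (S). The second alternative gives ŝ ≻ t̂′ ≿ v for some t′, which is impossible. So these factors stay small atoms or disappear.

For any factor r, either r̄ = r is an atom, or every atom of r̄ is strictly below r. Therefore

(∇ŝ)^L ⊇ M^Lθ + D^L ≿^mul N^Lθ + Yθ + D^L ≿^mul (∇v)^L.  (∗)

If v were a large atom, (∗) would place it weakly below an atom of ŝ, giving ŝ ≻ v. So v has root f. The weight lift ties, and v ⊒ ŝ forces equality throughout (∗). This excludes (α).

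In (β) and (γ), equality means that every factor from N^L is kept unchanged. Each factor thus contributes at most one atom to v, and

|∇v| ≤ |N| ≤ |M| ≤ |∇ŝ|.

Since v ⊒ ŝ, these are equalities, which excludes (β). In (γ),

∇ŝ ⊇ M^Lθ + M^Sθ + D ≻^mul N^Lθ + N^Sθ + D ≿^mul ∇v.

This contradicts v ⊒ ŝ. Hence ŝ ≻ t̂, and (W8) holds.

For the one-element algebra, weight conditions are vacuous. The clauses of AC-RPO, as presented in [7, §7], are then instances of (W3), (W4), (W6) and (W8).

For AC-KBO [7, Definition 5.1], use induction on |s|+|t|. A weight decrease is (W1), and its cases 0, 1, 2, 3 are covered by (W6), (W3), (W4), (W8), respectively. The additional premises s ≻ tⱼ and s ≻ t′ hold in AC-KBO because it is an AC-compatible simplification order. They transfer to ≻_syn by induction. ∎

**Example.** Let ⊗ and ⊔ be AC, and consider

- (x ⊔ y) ⊗ z → (x ⊗ z) ⊔ (y ⊗ z),
- q(x) ⊗ y → q(x ⊗ y),
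- q(x) ⊔ q(y) → q(x ⊔ y),
- p(q(x)) → q(p(p(x))).

Over ℕ, interpret ⊗ by addition, ⊔ by max, p by the identity, q by the successor function, and an extra constant 0 by zero. Take the precedence ⊗ > p > ⊔ > q > 0.

The two sides of each rule have equal weight, and (W3) applies. Its premises follow from (W6) and (W7) for the first rule, and from (W1) for the others. So the system terminates modulo AC.

AC-KBO cannot orient the first rule, which duplicates z. The last rule has no AC symbols, and neither RPO nor a polynomial interpretation over ℕ orients it; see [1, §3]. So none of AC-KBO, AC-RPO and these interpretations orients the system.

## 8. Semantic precedences

Finally we incorporate the generalization of Saito and Hirokawa. As in [4, 18], monotonicity is recovered by intersecting with an auxiliary quasi-order.

Let (≥_A, >_A) and (≥_B, >_B) be arbitrary well-founded order pairs on T. Let ≥_R be a quasi-order on T that is closed under contexts. Regard T itself as the algebra, ordered by the first pair. Assume:

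- this algebra is weakly simple with respect to σ;
- every f ∈ C is weakly monotone and integral;
- for ordinary g, s ≥_R t implies both g(…,s,…) ≥_A g(…,t,…) and g(…,s,…) ≥_B g(…,t,…).

Ordinary symbols need not be weakly monotone. Modify (W4) so that it compares s and t lexicographically, first by (≥_B, >_B) and then by their argument lists.

**Theorem 4.** There is a well-founded order pair (≿, ≻) on T that satisfies (W0)–(W3) and the modified (W4), and for which ≿ ∩ ≥_R is closed under contexts. Thus (≿ ∩ ≥_R, ≻), extended by ground instances, is an AC reduction pair. If σ is total, the extension of ≻ ∩ ≥_R is an AC-compatible reduction order.

*Proof.* Make the same modification in Head. The comparison for equivalent ordinary roots is still an order pair. It is monotone in P and uses finitely many comparisons of P. It is also well-founded on terms whose args are good. So the proofs of Lemmas 1, 2, 4, 5 and 6 are unchanged. None of them uses weak monotonicity of an ordinary symbol, because ▷ never acts beneath one.

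In Lemma 3, only (W5) for ordinary g is affected. Under the additional premise s ≥_R t, the third assumption supplies the required weak decreases in A and B. The argument lists are then compared as before. ∎

Take no AC symbols and make all symbols equivalent in the precedence. The rules then yield the clauses of the GWPO, and the assumptions are the simplicity and harmony conditions of [4]. The resulting pair contains theirs. (If their strict base relations are not contained in the weak ones, first enlarge each weak relation by its strict one.)
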